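\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\pr}{\operatorname{pr}}
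\newcommand{\Ad}{\operatorname{Ad}}

\title{Non-negatively and flag-wise positively curved homogeneous Finsler spaces with regular isotropy or corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Deng constructed non-negatively and flag-wise positively curved homogeneous Finsler metrics on circle bundles over Hermitian symmetric spaces. We determine all coset spaces $G/H$ carrying such metrics, for $G$ with compact Lie algebra and $H$ connected, when $H$ is a regular subgroup or $\mathrm{rk}\,G\le\mathrm{rk}\,H+1$. The list contains two infinite families and four further spaces, among them $\mathrm{E}_6/\mathrm{Spin}(9)\mathrm{U}(1)$, on which no invariant Randers metric has these properties. We also classify the odd dimensional flag-wise positively curved normal homogeneous Finsler spaces.
\end{abstract}

\section{Introduction}

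Since the flag curvature of a Finsler space depends on a pole as well as on a plane, positive sectional curvature has more than one Finslerian analogue. The following one was introduced by M. Xu and S. Deng \cite{XD1}.

\begin{condition}
A Finsler space $(M,F)$ is flag-wise positively curved, or satisfies (FP), if every tangent plane $\bP\subset T_xM$ contains a vector $y\ne0$ with $K^F(x,y,\bP)>0$.
\end{condition}

By itself this condition is weak \cite{X1}, and the interest lies in combining it with $K\ge0$. The main theorem of \cite{XD1} provides homogeneous Randers metrics with both properties on circle bundles over compact Hermitian symmetric spaces. That paper asks for the classification of normal homogeneous spaces with (FP), and the survey \cite{DX} proposes to classify all homogeneous spaces with $K\ge0$ and (FP). For normal and $\delta$-homogeneous metrics, Xu and Zhang \cite{XZ} proved the inequality $\mathrm{rk}\,G\le\mathrm{rk}\,H+1$ and settled the even dimensional case. Xu \cite{X2} extended the inequality to geodesic orbit metrics.

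Here we carry out the classification for all spaces satisfying this inequality, and for all spaces with regular isotropy. No restriction is put on the type of the metric.

Throughout, $G$ is a connected Lie group with compact Lie algebra $\g$, and $H$ is a compact connected subgroup. We fix a bi-invariant inner product, with orthogonal decomposition $\g=\h+\m$. In the theorems, $\dim\m\ge2$ and $\h$ contains no nonzero ideal of $\g$. The {\it corank} is $\mathrm{rk}\,\g-\mathrm{rk}\,\h$, and $\h$ is {\it regular} if it is normalized by a Cartan subalgebra of $\g$. Put
$$\fc=\{v\in\m:[v,\h]=0\},\qquad \g'=\{u\in\g:[u,\fc]=0\}\supset\h .$$
A {\it Wallach pair} is a pair which, after cancelling common ideals, belongs to an even dimensional positively curved homogeneous Riemannian manifold. By \cite{Wa} these are the even dimensional compact rank one symmetric spaces, $\mathrm{G}_2/\mathrm{SU}(3)$, $\mathrm{Sp}(n)/\mathrm{Sp}(n-1)\mathrm{U}(1)$, and the flag manifolds $\mathrm{SU}(3)/T^2$, $\mathrm{Sp}(3)/\mathrm{Sp}(1)^3$, $\mathrm{F}_4/\mathrm{Spin}(8)$.

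\begin{theorem}\label{main}
Assume that $\h$ is regular or that the corank is at most one. Then the following are equivalent.
\begin{description}
\item{\rm (a)} $G/H$ admits an invariant Finsler metric with $K\ge0$ and (FP).
\item{\rm (b)} $G/H$ admits an invariant Finsler metric with (FP).
\item{\rm (c)} $(\g,\h)$ is one of the following:
\begin{description}
\item{\rm (1)} a pair with $\h$ regular, such that $\dim\g'/\h\le1$ or $(\g',\h)$ is a Wallach pair;
\item{\rm (2)} the pair of $\mathrm{SO}(2n)/\mathrm{SO}(2n-1)$ with $n\ge3$, $\mathrm{Spin}(7)/\mathrm{G}_2$, $S^{15}=\mathrm{Spin}(9)/\mathrm{Spin}(7)$, or Berger's space $\mathrm{Sp}(2)/\mathrm{SU}(2)$;
\item{\rm (3)} $(\g_1\oplus\g_2,\ \h_1\oplus\h_2\oplus\Delta\su(2))$, where $\g_1$ is $\su(2)$ or $\su(3)$, $\g_2$ is $\su(n)$ or $\fsp(n)$ with $n\ge2$, $\h_i$ is the centralizer in $\g_i$ of a long root subalgebra $\su(2)$, and $\Delta\su(2)$ is the diagonal of these two subalgebras;
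\item{\rm (4)} $(\su(n+4),\fsp(2)\oplus\fu(n))$ with $n=1,2,3$;
\item{\rm (5)} $(\so(10),\spin(7)\oplus\so(2))$ or $(\fe_6,\so(9)\oplus\R)$, where $\spin(7)\subset\so(8)$ acts irreducibly and $\so(9)\oplus\R\subset\so(10)\oplus\R$.
\end{description}
\end{description}
\end{theorem}

In (3)--(5) we have $\fc=0$, so every invariant Randers metric is Riemannian. By \cite{BB76}, there is therefore no invariant Randers metric with (FP) on the two families in (3) with $\g_1=\su(3)$ and $\g_2\ne\su(2)$, on (4) with $n=2,3$, or on (5).

The metrics for (1) come from an existence theorem which assumes nothing about rank or regularity. We call $G/H$ a {\it Boothby--Wang bundle} if the centralizer of some $v\in\m$ is $\h+\R v$. These are the homogeneous contact circle bundles over generalized flag manifolds, and they include all the circle bundles of \cite{XD1}. A subscript such as $\fk$ denotes orthogonal projection.

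\begin{theorem}\label{exist}
Let $\h\subset\fk\subset\g$ be a subalgebra such that no plane $\bP\subset\m$ satisfies
$$[\bP,\bP]=[\bP,\fc]=[\bP_\fk,\bP_\fk]=0.$$
Then the normal Riemannian metric on $G/H$ is a $C^\infty$ limit of invariant Finsler metrics with $K\ge0$ and (FP). On a Boothby--Wang bundle they can be taken to be Randers metrics.
\end{theorem}

Following \cite{XD2}, a {\it flat splitting subalgebra} is an intersection $\s$ of Cartan subalgebras of $\g$ with $\s=\s\cap\h+\s\cap\m$ and $\dim\s\cap\m\ge2$. It is shown there that $\exp(\s)\cdot o$ is flat and totally geodesic for each $G$-normal metric, that is, each metric induced from a bi-invariant Finsler metric on $G$. We prove that this is the only obstruction. Together with the even dimensional case in \cite{XZ}, this answers the question in \cite{XD1}.

\begin{theorem}\label{normal}
\begin{description}
\item{\rm (1)} $G/H$ admits a $G$-normal Finsler metric with (FP) if and only if it has no flat splitting subalgebra.
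\item{\rm (2)} If such a space is odd dimensional, then it is a Boothby--Wang bundle, a space in (2) or (3) of Theorem \ref{main}, or $\mathrm{SU}(5)/\mathrm{Sp}(2)S^1$. All these spaces admit normal metrics with (FP), where for a Boothby--Wang bundle we use the group $G\times S^1$.
\end{description}
\end{theorem}

We do not obtain a classification for non-regular $\h$ of corank at least two. There we have only the necessary condition of Lemma \ref{obstruction} and the sufficient condition of Theorem \ref{exist}, which applies for instance to $\mathrm{SO}(n)/\mathrm{G}_2$ with $n\ge10$.

Section 2 contains the obstruction and a curvature estimate. In Section 3 we prove Theorem \ref{exist}. In Section 4 we construct metrics from generic bi-invariant norms. Section 5 gives the algebraic classification, Section 6 treats the two spaces in (5), and Section 7 completes the proofs.

\section{Preliminaries}

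\subsection{The dual norm and flat planes}

We identify $\m$ with $T_o(G/H)$ and with its dual. An invariant Finsler metric $F$ is determined by its dual norm $F^*$, an $\Ad(H)$-invariant Minkowski norm on $\m$. Put $E=\frac12(F^*)^2$, $\ell=\nabla E$ and $A_p=\Hess E(p)$. The Legendre map $\ell$ is a diffeomorphism of $\m\setminus0$, and the fundamental tensor at $y=\ell(p)$ is $\langle\cdot,\cdot\rangle_y=\langle A_p^{-1}\cdot,\cdot\rangle$. We write the numerator of the flag curvature as
$$\kappa(p,q)=\langle R_yw,w\rangle_y,\qquad y=\ell(p),\quad w=A_pq .$$
It depends smoothly on $p$, $q$ and finitely many derivatives of $E$ at $p$.

A plane $\bP\subset\m$ is {\it flat} if its flag curvature vanishes for all poles. When $K\ge0$, (FP) means that there is no flat plane. The {\it dual curve} of $\bP$ is the closed curve $p(t)$ in which $\ell^{-1}(\bP)$ meets the sphere $|p|=1$. The vectors $\ell(p)$ and $A_pp'$ span $\bP$, so $\kappa(p,p')=0$ if $\bP$ is flat.

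\subsection{Fixed point sets}

For a subgroup $L\subset H$, a superscript $L$ denotes $\Ad(L)$-fixed vectors. The component through $o$ of the fixed point set of $L$ is totally geodesic and homogeneous, with pair $(\g^L,\h^L)$. Its dual norm and its function $\kappa$ are the restrictions of $F^*$ and $\kappa$ to $\m^L$. It inherits $K\ge0$, (FP), and normality.

\begin{lemma}\label{obstruction}
If $G/H$ has an invariant metric with (FP), then it satisfies
\begin{description}
\item{\rm (N)} there is no subgroup $L\subset H$ with a plane $\bP\subset\m^L$ such that $[\bP,\bP]=0$ and $[\bP,\m^L]\subset\h$.
\end{description}
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{XDHH}, if $u,w\in\m$ are independent and commuting and $\langle[u,\m]_\m,u\rangle_u=0$, then $K^F(o,u,u\wedge w)$ is a multiple of $\langle U,U\rangle_u$, where
$2\langle U,\cdot\rangle_u=\langle[\cdot,u]_\m,w\rangle_u+\langle[\cdot,w]_\m,u\rangle_u$.
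Applied to the fixed point set of $L$, this shows that a plane as in (N) is flat.
\end{proof}

Condition (N) passes to $(\g^L,\h^L)$, and is unaffected by cancelling ideals of $\g$ contained in $\h$.

\subsection{A curvature estimate}

The next lemma is a Finslerian form of Cheeger's deformation \cite{Ch}. It rests on the submersion argument of \cite{AD}. Let $\h\subset\fk\subset\g$ be a subalgebra with connected group $K$, and write $\hat p=(p,p_\fk)\in\g\oplus\fk$ for $p\in\m$.

\begin{lemma}\label{estimate}
Suppose that on an $\Ad(H)$-invariant open cone we have $F^*(p)=\Psi(\hat p)$, where $\Psi$ is a smooth positive $\Ad(G\times K)$-invariant function of degree one on an open cone in $\g\oplus\fk$. If $\Hess\Psi\ge0$ at $\hat p$, then $\kappa(p,q)\ge0$ for all $q\in\m$. Equality implies $\Hess\Psi(z,z)=0$ for $z=[\hat p,\hat q]$.
\end{lemma}

\begin{proof}
Let $\hat y$ and $\hat A$ be the gradient and Hessian of $\frac12\Psi^2$ at $\hat p$. It suffices to prove
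\begin{equation}\label{ineq}
\kappa(p,q)\ge\tfrac14\langle\hat A^3z,z\rangle .
\end{equation}
Replacing $\Psi^2$ by $\Psi^2+\delta|\cdot|^2$ and letting $\delta\to0$, we may assume $\hat A>0$. Then $\Psi$ is dual to a bi-invariant Finsler metric on $G\times K$, defined for directions near the orbit of $\hat y$. Its geodesics are translates of one-parameter subgroups, so its Riemann curvature is $-\frac14\mathrm{ad}(\hat y)^2$. The operator $\mathrm{ad}(\hat y)$ is skew for $\langle\hat A^{-1}\cdot,\cdot\rangle$.

Let $\pi(g,k)=gkH$. The covector $gk\cdot p$ pulls back to $(\Ad(k)p,p_\fk)$ in the left trivialization, so $\Psi\circ\pi^*=F^*$. Choose a local function $f$ with $df(o)=p$ and $F^*(df)$ constant. The gradients of $f$ and $f\circ\pi$ are geodesic fields, and $\pi$ is a Riemannian submersion for the osculating Riemannian metrics along them. These metrics compute the flag curvatures with the gradients as poles \cite[Proposition 6.2.2]{Sh}. The horizontal lifts of $\ell(p)$ and $A_pq$ are $\hat y$ and $\hat w=\hat A\hat q$. O'Neill's inequality gives
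$$\kappa(p,q)\ge\tfrac14\langle\hat A^{-1}[\hat y,\hat w],[\hat y,\hat w]\rangle .$$
By invariance, $\hat A[\xi,\hat p]=[\xi,\hat y]$ for all $\xi$. Differentiating $[\hat p,\hat y]=0$ gives $[\hat p,\hat w]=[\hat y,\hat q]=\hat Az$. Hence $[\hat y,\hat w]=\hat A[\hat p,\hat w]=\hat A^2z$, which proves (\ref{ineq}).
\end{proof}

\section{Gluing non-negatively curved metrics}

The following lemma is a local version of the Killing navigation argument in \cite{XD1,X1}.

\begin{lemma}\label{navigation}
Suppose that $F^*(p)=a|p|+\langle p,v\rangle$ on an invariant open cone, where $v\in\fc$ and $a>|v|$. Then $\kappa\ge0$ there. If the dual curve of a flat plane $\bP$ meets this cone, then $[\bP,v]=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{estimate} to $\fk=\h+\R v$ and $\Psi(p,r)=a|p|+\langle r,v\rangle$. Since $[p,q]\perp p$, we get $\kappa(p,q)\ge0$, with equality only if $[p,q]=0$. On an arc of the dual curve, $ap+v\in\bP$. So the arc has the form $p=p_0+\cos t\,e_1+\sin t\,e_2$, with $p_0\in\bP-v/a$ and a basis $e_1,e_2$ of $\bP$. The identity
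$$0=[p,p']=[e_1,e_2]-\sin t\,[p_0,e_1]+\cos t\,[p_0,e_2]$$
gives $[\bP,\bP]=[p_0,\bP]=0$, and hence $[v,\bP]=0$.
\end{proof}

In \cite{XD1,X1} navigation metrics are glued by a partition of unity, which gives no control of the sign of $K$. We use a convex cutoff along the level sets of an $\Ad(G)$-invariant function instead.

\medskip
\noindent\textbf{Proof of Theorem \ref{exist}.}
On a Boothby--Wang bundle no plane in $\m$ commutes with $v$. So Lemma \ref{navigation} applies to the Randers metrics dual to $|p|+\epsilon\langle p,v\rangle$ and proves the last assertion. The general case takes three steps.

\medskip
(1) The construction. Let $d$ be the number of roots of $\g$, choose $k$ with $d\binom{2k}{k}<4^k$, and put
$$\rho(p)=(-1)^k\,\mathrm{tr}(\mathrm{ad}\,p)^{2k}/|p|^{2k}.$$
An abelian plane $\bP\subset\m$ is not central, by hypothesis. On its unit circle, $\rho=\sum_\alpha r_\alpha^{2k}\cos^{2k}(t-t_\alpha)$, summed over the roots, with $r=\max r_\alpha>0$. The maximum is at least $r^{2k}$, and the mean is at most $d\binom{2k}{k}4^{-k}r^{2k}$. So $\rho$ is not constant on $\bP$. By compactness, there is $\delta>0$ such that the values of $\rho$ on each abelian plane in $\m$ cover an interval of length $\delta$.

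Let $v_1,\dots,v_N$ be an orthonormal basis of $\fc$. Put
$$\fk_0=\fk,\quad f_0(p,r)=|r|^2/|p|;\qquad \fk_i=\h+\R v_i,\quad f_i(p,r)=\langle r,v_i\rangle\quad(i\ge1).$$
Each $f_i$ is an invariant function on $(\g\setminus0)\times\fk_i$. Choose smooth $\delta$-periodic functions $\theta_0,\dots,\theta_N:\R\to[0,1]$ with disjoint supports, each equal to $1$ on some open interval. Choose a smooth convex $\varphi$ with $\varphi(t)=0$ for $t\le-1$ and $\varphi(t)=t$ for $t\ge1$. Define
$$u_i(p,r)=f_i(p,r)+(6\theta_i(\rho(p))-3)|p|,\qquad
F_\epsilon^*(p)=|p|+\epsilon\sum_{i=0}^N|p|\,\varphi\Big(\frac{u_i(p,p_{\fk_i})}{|p|}\Big).$$
For small $\epsilon>0$ this is an $\Ad(H)$-invariant Minkowski norm. Since $|f_i(p,p_{\fk_i})|\le|p|$, the $i$-th summand vanishes where $\theta_i\circ\rho=0$. On the interior $\mathcal U_i$ of $\{\theta_i\circ\rho=1\}$ we have
\begin{equation}\label{band}
F_\epsilon^*(p)=(1+3\epsilon)|p|+\epsilon f_i(p,p_{\fk_i}).
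\end{equation}
Every abelian plane in $\m$ meets every $\mathcal U_i$.

\medskip
(2) Non-negative curvature. Near any orbit at most one summand is nonzero. So there $F_\epsilon^*(p)=\Psi(p,p_{\fk_i})$, with
$$\Psi=B(|p|,u_i),\qquad B(a,u)=a+\epsilon a\varphi(u/a).$$
The function $B$ is convex for $a>0$, with $B_a=1+O(\epsilon)$ and $0\le B_u\le\epsilon$.

Where $|r|\le|p|$ we have $\Hess u_i\ge-C\Hess|p|$ for a constant $C$. Indeed, $f_i$ is linear for $i\ge1$. The function $|r|^2/a$ is convex in $(a,r)$, with $a$-derivative at least $-1$. The remaining term of $u_i$ has degree one in $p$, so its Hessian annihilates $p$. Consequently
$$\Hess\Psi\ge(B_a-CB_u)\Hess|p|\ge0$$
for small $\epsilon$, and Lemma \ref{estimate} gives $K\ge0$.

\medskip
(3) The (FP) Condition. Suppose that $\bP_j$ is flat for $F_{\epsilon_j}$, with $\epsilon_j\to0$ and $\bP_j\to\bP$. Then $\bP$ is flat for the normal Riemannian metric, hence abelian. The Legendre maps converge to the identity, so for large $j$ the dual curve of $\bP_j$ meets every $\mathcal U_i$. By (\ref{band}) and Lemma \ref{navigation}, $[\bP_j,\fc]=0$. On $\mathcal U_0$, at a unit vector $p$, we have
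$$\Hess\Psi(z,z)=(1+3\epsilon-\epsilon|p_\fk|^2)\,|[p,q]|^2+2\epsilon\,|[p_\fk,q_\fk]|^2 .$$
So the dual curves satisfy $[p_\fk,p'_\fk]=0$ there. In the limit, $[\bP,\fc]=[\bP_\fk,\bP_\fk]=0$, contrary to the hypothesis. \qed

\section{Metrics induced by generic bi-invariant norms}

\begin{lemma}\label{generic}
Let $\h\subset\fk\subset\g$ be a subalgebra such that no flat splitting subalgebra $\s$ satisfies $\pr_\fk\s\subset\s$. Then there is an invariant Minkowski norm $\Psi$ on $\g\oplus\fk$ such that the metric with $F^*(p)=\Psi(\hat p)$ has $K\ge0$ and (FP). If $\fk=\h$, this metric is $G$-normal.
\end{lemma}

\begin{proof}
Let $\sigma=(\sigma_1,\dots,\sigma_r)$ generate the invariant polynomials on $\g\oplus\fk$. For $u\in\g\oplus\fk$, let $Z(u)$ be the center of its centralizer. The vectors $\nabla\sigma_i(u)$ span $Z(u)$: the gradients of smooth invariant functions do so by the slice theorem, and invariant polynomials approximate these functions in $C^1$.

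Let $D$ be the largest dimension of a component of the space of pairs $(\bP,Z)$, where $\bP\subset\m$ is a plane and $Z\subset\g\oplus\fk$ is a subspace. Fix $N>D$. For $Q$ in the space $\mathcal Q$ of polynomials of degree less than $2N$ in $r$ variables, put
$$E_Q(u)=|u|^2\big(\tfrac12+Q(\sigma(u/|u|))\big).$$
If the vectors $u_j/|u_j|$, $1\le j\le N$, lie on distinct orbits, then $\sigma$ separates them. By Hermite interpolation, the affine map
\begin{equation}\label{onto}
\mathcal Q\to Z(u_1)\oplus\dots\oplus Z(u_N),\qquad Q\mapsto(\nabla E_Q(u_j))_j
\end{equation}
is then onto.

For small $Q$, the function $\Psi=\sqrt{2E_Q}$ is a Minkowski norm. By Lemma \ref{estimate} the induced metric has $K\ge0$, and $\kappa(p,q)=0$ implies $[\hat p,\hat q]=0$. Its Legendre map is $\ell_Q(p)=\tau(\nabla E_Q(\hat p))$, where $\tau(x,x')=(x+x')_\m$.

For $p\in\m$ write $Z=Z(\hat p)=\s\oplus\s'$, where $\s$ is the intersection of the Cartan subalgebras of $\g$ containing $p$. Put
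$$\fa=\{q\in\m:\hat q\in Z\},\qquad\fb=\tau(Z).$$
Then $\fa\subset\s\cap\m\subset\fb$. If $\fa=\fb$, then $\pr_\m\s\subset\s$ and $\pr_\fk\fa\subset\s'\cap\m\subset\fb\subset\s$. So our hypothesis implies that $\dim\fb>\dim\fa$ whenever $\dim\fa\ge2$.

Let $\mathcal X$ be the semialgebraic set of tuples $(Q,\bP,Z,p_1,\dots,p_N)$ with the following properties. The $p_j\in\m$ are unit vectors, the $\hat p_j/|\hat p_j|$ lie on distinct orbits, and
$$Z(\hat p_j)=Z,\qquad\dim\fa\ge2,\qquad \ell_Q(p_j)\in\bP\subset\fb .$$
For fixed $(\bP,Z)$, the $p_j$ range over a set of dimension at most $N(\dim\fa-1)$. Once they are fixed, (\ref{onto}) confines $Q$ to an affine subspace of codimension $N(\dim\fb-2)\ge N(\dim\fa-1)$. Hence $\dim\mathcal X\le\dim\mathcal Q+D$. So we can choose a small $Q$ over which the fiber of $\mathcal X$ has dimension at most $D$.

Suppose that the resulting metric has a flat plane $\bP$. Its dual curve satisfies $[\hat p,\hat p']=0$. Pass to an arc on which $\mathrm{ad}\,\hat p$ has constant rank. For a smooth section $\xi(t)$ of the kernel, $[\hat p',\xi]+[\hat p,\xi']=0$. The first term lies in the kernel of $\mathrm{ad}\,\hat p$ and the second in its image, so both vanish. Thus the kernel, and with it $Z=Z(\hat p(t))$, is constant along the arc.

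It follows that $\dim\fa\ge2$ and $\bP\subset\fb$. An orbit meets the abelian algebra $Z$ in a finite set. So the $N$-tuples of points of the arc give an $N$-dimensional subset of the fiber over $Q$, contradicting $N>D$.

If $\fk=\h$, then $F^*$ is the restriction of the bi-invariant norm $\Psi(\cdot,0)$, which means that $F$ is $G$-normal.
\end{proof}

We use the following remark twice. If $\s$ is an intersection of Cartan subalgebras of $\su(n)$, then the Hermitian matrices $\sqrt{-1}\,\s+\R I$ form a commutative algebra.

\begin{lemma}\label{three}
The pairs in (3) of Theorem \ref{main} have no flat splitting subalgebra.
\end{lemma}

\begin{proof}
Write $\g_i=\h_i+\su(2)+\p_i$. Each nonzero element of $\su(2)$ acts invertibly on $\p_i$. A flat splitting subalgebra has the form $\s=\s_1\oplus\s_2$ with $\s_i\subset\g_i$.

Let $x=x_0+w+x_1\in\s_1$, decomposed as above. Then $\pr_\h x=x_0+c(w,w)$ with $c\ne0$, so $(0,w)\in\s$. Projecting again gives $(w,0)\in\s$, and so $x_0,x_1\in\s$. The same holds for $\s_2$. If some $w\ne0$ occurs, then $\s\cap\p_1=\s\cap\p_2=0$ and $\dim\s\cap\m\le1$. Hence $\s_i=\s\cap\h_i+\s\cap\p_i$.

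If $\g_i=\fsp(n)$, then $\dim\s\cap\p_i\le1$, because quaternionic projective space has rank one. Let $\g_i=\su(n)$, with $\su(2)$ acting on $\mathbb C^2\subset\mathbb C^n$, and let $x,x'\in\s\cap\p_i$ with $x\ne0$. The matrix $\sqrt{-1}\,xx'$ is block diagonal, so by the remark its traceless part lies in $\h_i$. Therefore $xx'$ is a scalar on $\mathbb C^2$. In particular $x^2$ is a nonzero scalar there, which forces $n\ge4$. If $x'\perp x$, then $xx'$ and hence $x'x^2$ vanish on $\mathbb C^2$, so $x'=0$.

Thus $\s\cap\p_1=0$ and $\dim\s\cap\p_2\le1$, a contradiction.
\end{proof}

\begin{lemma}\label{four}
The pairs in (4) of Theorem \ref{main} satisfy the hypothesis of Lemma \ref{generic} with $\fk=\s(\fu(4)\oplus\fu(n))$.
\end{lemma}

\begin{proof}
Write $\fk=\h+\n$ and $\g=\fk+\p$. Suppose that $\s=\s\cap\h+\s\cap\n+\s\cap\p$ is flat splitting. Here $\n$ is the tangent space of $S^5=\mathrm{SU}(4)/\mathrm{Sp}(2)$. It contains no abelian plane, and its nonzero elements are invertible on $\mathbb C^4$, hence on $\p$. So $\s\cap\n=0$ and $\dim\s\cap\p\ge2$.

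Let $\xi$ be the $4\times n$ block of a nonzero $x\in\s\cap\p$. The projection of $\mathbb C^4$ onto the image of $\xi$ is a block of a real polynomial in $x^2$. By the remark, it lies in $\sqrt{-1}\,\fsp(2)+\R I$, so its spectrum is symmetric about its mean. As $n\le3$, the rank of $\xi$ must be exactly two.

However, $\s\cap\p$ is conjugate to a space of real diagonal $4\times n$ matrices. A generic element has only two nonzero entries, and the space has dimension at least two. So it contains a matrix of rank one, a contradiction.
\end{proof}

\section{The pairs satisfying Condition (N)}

In this section we assume (N). Let $T_H$ be a maximal torus of $H$, and let $\ft=\ft_\h+\ft_\m$ be a Cartan subalgebra of $\g$ containing its Lie algebra $\ft_\h$. We regard the root system $\Delta$ of $\g$ as a subset of $\ft$ and write $\g_\alpha$ for the root planes. Put $\m_0=\m^{T_H}$.

Roots $\alpha\ne\pm\beta$ are {\it strongly orthogonal} if $\alpha\pm\beta\notin\Delta$. Orthogonal roots which are not strongly orthogonal are both short, in one factor of type $B$, $C$ or $F_4$. In such a factor we scale the squared lengths to $1$ and $2$, so that the inner product of any root with a long root is an integer. In a simply laced factor all roots count as long.

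For a set $S\subset\Delta\cap\ft_\h$, let $T_S\subset T_H$ be the common kernel of the corresponding characters. The roots of $\g^{T_S}$ are those in $\Z S+\ft_\m$.

\begin{lemma}\label{long}
There are no orthogonal long roots $\alpha,\beta\in\ft_\h$ with $\g_\alpha+\g_\beta\subset\m$.
\end{lemma}

\begin{proof}
Comparing lengths shows that a root in $\Z\alpha+\Z\beta+\ft_\m$ is $\pm\alpha$, is $\pm\beta$, or lies in $\ft_\m$. For $L=T_{\{\alpha,\beta\}}$ we get $\m^L=\m_0+\g_\alpha+\g_\beta$, and distinct summands commute. A plane spanned by vectors from $\g_\alpha$ and $\g_\beta$ violates (N).
\end{proof}

\subsection{Regular isotropy}

\begin{lemma}\label{regular}
If $\h$ is regular, then $(\g,\h)$ is as in (1) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Choose $\ft$ normalizing $\h$. Then $\h$, $\fc$ and $\g'$ are $\ft$-invariant. Denote their sets of roots by $\Delta_\h$, $\Delta_\fc$ and $\Delta'$. We have $\Delta_\h\subset\ft_\h$ and $\ft_\m\subset\fc$. The set $\Delta_\fc$ consists of the roots in $\ft_\m$ strongly orthogonal to $\Delta_\h$, and $\Delta'$ consists of the roots in $\ft_\h$ strongly orthogonal to $\Delta_\fc$. Moreover $\g'\cap\ft=\ft_\h+\fz$, where $\fz$ is the center of $\fc$. Condition (N) with $L=H$ gives $\dim\fz\le1$.

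Let $\Sigma$ be the set of $\delta\in\Delta_\h$ such that $\delta+\gamma$ is a root for some root $\gamma\in\ft_\m$. We claim that every root $\alpha\in\ft_\h\setminus\Delta_\h$ is strongly orthogonal to every $\delta\in\Sigma$. Suppose not. The root $\delta$ is short, and $\langle\alpha,\delta\rangle=\langle\alpha,\delta+\gamma\rangle$ is an integer. If $\alpha$ is short, it is orthogonal to $\delta$, and the roots $\alpha\pm\delta$ contradict Lemma \ref{long}. If $\alpha$ is long, we may assume $\langle\alpha,\delta\rangle=1$, and then $\alpha$ and $\alpha-2\delta$ contradict that lemma. This proves the claim.

Let $S\subset\Delta'\setminus\Delta_\h$ consist of one root or of two strongly orthogonal roots. Let $L$ be generated by $T_S$ and the rank one subgroups of the roots in $\Sigma$. By the claim, $S$ consists of roots of $\g^L$. The roots of $\g^L$ in $\ft_\m$ are exactly those of $\Delta_\fc$.

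Suppose that $\g^L$ has a root $\gamma\notin\pm S\cup\Delta_\fc$. It has an integer coefficient $a\ne0$ on some $\alpha\in S$, and its Cartan integer with respect to $\alpha$ is $2a$. Hence $a=\pm1$, $\alpha$ is short, and $\gamma'=\gamma-a\alpha$ is a short root of $\g^L$ orthogonal to $\alpha$. By length, either $\gamma'\in\pm S$, or $\gamma'\in\ft_\m$ and so $\gamma'\in\Delta_\fc$. In both cases $\gamma'$ is strongly orthogonal to $\alpha$, a contradiction. Therefore
$$\m^L=\fc+\sum_{\alpha\in S}\g_\alpha ,$$
and distinct summands commute. By (N), $|S|+\dim\fz\le1$.

So either $\Delta'=\Delta_\h$ and $\dim\g'/\h\le1$, or $(\g',\h)$ has equal rank and no two roots of $\Delta'\setminus\Delta_\h$ are strongly orthogonal. The latter is Wallach's Condition (A), and the pairs with $\g'\ne\h$ satisfying it are the Wallach pairs \cite{Wa}; see also \cite{XDHH}.
\end{proof}

\subsection{Non-regular isotropy of corank one}

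We follow the scheme of \cite{BB76,XD3}, studying roots with the same restriction to $\ft_\h$. Only (N) may be used, so more pairs survive than for positive curvature. Most candidates below are total spaces of the fat bundles of \cite{BB75}.

\begin{lemma}\label{nonregular}
If $\h$ is non-regular of corank one, then $(\g,\h)$ is as in (2)--(5) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Write $\ft_\m=\R v$. If $V\subset\ft$ is spanned by roots and contains $v$, we can pass to the fixed point set of $\exp(\ft\cap V^\perp)\subset T_H$ and cancel the center. This gives a corank one pair with root system $\Delta\cap V$ which satisfies (N). We call this step {\it reduction} to $\Delta\cap V$.

Condition (N) excludes the following situation.
\begin{description}
\item{$(*)$} $\h=\so(3)$, and $\g$ is a sum of irreducible $\h$-modules of dimension $3$ and a single one of dimension $5$ or $11$.
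\end{description}
Indeed, for the Klein four-group $L\subset\mathrm{SO}(3)$, the algebra $\g^L$ would be two dimensional, hence abelian, and contained in $\m$.

The algebra $\m_0$ has rank one. We first exclude $\m_0=\su(2)$. In that case we can take $v$ to be a root. Each root vector $X$ of $\h^{\mathbb C}$ lies in a weight space $U$ of $T_H$, which is given by a $v$-string of roots. So $U$ is an irreducible $\m_0$-module of dimension at most $4$. Since $[X,\bar X]\perp\m_0$, the vector $X$ is Hermitian orthogonal to $[\m_0,X]$. This is impossible if $\dim U=2$. If $\dim U=4$, reduction to the factor $G_2$ gives $(*)$, with $14=3+3+3+5$.

If $\dim U=3$, then $X$ is a multiple of a real vector of $U\cong\m_0^{\mathbb C}$. So it commutes with exactly one line in $\m_0$, its axis. Its weight $\delta$ is a short root of $\g$, and $\delta\pm v$ are long roots. As $\h$ is not regular, there are two such weights $\delta_1\ne\pm\delta_2$ with different axes. The number $\langle\delta_1,\delta_2\rangle=\langle\delta_1+v,\delta_2\rangle$ is an integer, hence zero. From $\langle\delta_1+v,\pm\delta_2-v\rangle<0$ we see that $\delta_1\pm\delta_2$ are long roots. Their weight spaces are one dimensional and commute with $\m_0$. If one of them were in $\h^{\mathbb C}$, bracketing with it would show that the two axes agree. So both root planes lie in $\m$, contrary to Lemma \ref{long}.

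Hence $\m_0=\R v$, and no root is parallel to $v$. We record three facts.

\medskip
(i) {\it For each root $\gamma\perp v$ we have $\g_\gamma\subset\h$.}

If $a\gamma+cv$ were a root with $a\in\Z$ and $c\ne0$, then $a=\pm1$ and $cv$ would be a root. So $\g^{T_{\{\gamma\}}}=\ft+\g_\gamma$. The plane $\g_\gamma$ lies in $\h$ or in $\m$, and (N) excludes the second possibility.

\medskip
(ii) {\it Each root vector $X$ of $\h^{\mathbb C}$ with $[v,X]\ne0$ is a sum $X_\alpha+X_\beta$ of nonzero root vectors. Here $\alpha-\beta\in\R v$, and $\{\alpha,\beta\}$ is a base of $\Phi=\Delta\cap(\R\alpha+\R\beta)$, which has type $A_1A_1$ or $B_2$.}

A root vector of $\g^{\mathbb C}$ lying in $\h^{\mathbb C}$ has its root in $\ft_\h$. So $X$ involves at least two roots $\alpha,\beta$ with the same projection $\alpha'$ to $\ft_\h$. No root of $\Phi$ is orthogonal to $\alpha'$, since it would be parallel to $v$. Thus the weighted Dynkin diagram of the nilpotent element $X$, in the algebra of $\Phi$, has no zero. In rank two this happens only for principal nilpotents and for the minimal nilpotent of $A_2$ \cite{CM}. The latter has only one root of weight $2$, so $X$ is principal. Reduction to $\Phi$ and $(*)$ exclude $A_2$ and $G_2$.

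\medskip
Such an $X$ exists, as $\h$ is not regular. Fix one and take $v=\alpha-\beta$.

\medskip
(iii) {\it A root $\gamma$ orthogonal to $\alpha$ and $\beta$ is strongly orthogonal to both.}

Suppose that $\gamma+\beta$ is a root. It is not in $\ft_\h$, and $[X_\gamma,X]\in\h^{\mathbb C}$ by (i). So $\gamma+\alpha$ is a root too. Then $\alpha$ and $\beta$ are both short, hence orthogonal. Now $\langle\gamma+\alpha,\gamma+\beta\rangle>0$ makes $\alpha-\beta$ a root, a contradiction.

\medskip
By (i), the center and all simple factors not meeting $\Phi$ lie in $\h$, so they are absent. Three cases remain.

\medskip
\noindent\textbf{Case 1}\quad $\g=\g_1\oplus\g_2$, with $\alpha$ a root of $\g_1$ and $\beta$ a root of $\g_2$.

By (iii), each of these roots is long unless its factor has type $G_2$. By (i) and (ii), $\h=\h_1\oplus\h_2\oplus\Delta\su(2)$, where $\h_i$ is the centralizer in $\g_i$ of the corresponding $\su(2)$. The subalgebra $\fk_i=\h_i\oplus\su(2)$ is symmetric. Write $\g_i=\fk_i+\p_i$. The group $H$ maps onto the connected group $K_i$ of automorphisms of $\g_i$ generated by $\fk_i$.

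Suppose that one factor, say $\g_1$, is not of type $A$ or $C$. After reduction, it is $\so(7)$, $\so(8)$ or of type $G_2$. Then $K_1$ contains a finite group whose centralizer in $\g_1$ is a Cartan subalgebra $\fa\subset\p_1$. For $\mathrm{SO}(4)\times\mathrm{SO}(3)$ and $\mathrm{SO}(4)\times\mathrm{SO}(4)$, take the Klein four-group acting in the same way on the first three coordinates of both blocks. For $\mathrm{SO}(4)\subset\mathrm{G}_2$, take the elements of order at most two in $\exp\fa$. The preimage $L\subset H$ of this group has $\g^L=\fa\oplus\g_2^L$, which violates (N).

Suppose next that neither factor is $\su(2)$ or $\su(3)$. After reduction, each $\g_i$ is $\so(5)$ or $\so(6)$, and $\so(4)\subset\fk_i$. Let $L\subset H$ correspond to the diagonal of the three $\su(2)$ factors of $\h$. Its Lie algebra projects to $\so(3)\subset\so(4)$ in both $\g_i$. Then $(\g^L,\h^L)$ is a sum of two pairs, each equal to $(\so(2),0)$ or $(\so(3),\so(2))$. This violates (N).

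So the pair is as in (3).

\medskip
\noindent\textbf{Case 2}\quad $\g$ is simple and $\beta$ is short.

In types $B_n$ with $n\ge4$ and $F_4$, we may place $\Phi$ in the span of $e_1,e_2,e_3$, and $e_4$ contradicts (iii). The same argument excludes $B_2\subset B_3$. If $\Delta=B_2$, we get Berger's pair. If $\Delta=B_3$ and $\Phi=A_1A_1$, we may take $v=e_1+e_2+e_3$. Then $\h$ has rank two and properly contains $\su(3)$, so it has type $G_2$.

In type $C_n$ with $n\ge3$, take $\beta=e_1-e_2$. If $\Phi=A_1A_1$, the root $e_1+e_2$ contradicts (iii). If $\Phi=B_2$, take $\alpha=2e_2$ and reduce to $C_3$. By (i) and (ii), $\h=\su(2)\oplus\fsp(1)$, acting on $\mathrm{Sym}^3\mathbb C^2\oplus\mathbb C^2$. Embed the binary dihedral group $L$ of order $12$ diagonally. Its representation on $\mathbb C^6$ is the sum of two copies of $\mathbb C^2$ and two conjugate non-real characters. So $\g^L=\so(2)\oplus\fu(1)$ and $\h^L=0$, which violates (N).

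\medskip
\noindent\textbf{Case 3}\quad $\g$ is simple and $\alpha,\beta$ are long.

Now $\Phi=A_1A_1$ and $\g$ has type $A$, $B$, $D$ or $E$. Up to automorphism there is only one such subsystem, except in type $D$, where $v=2e_1$ or $v=e_1+e_2+e_3+e_4$. Scale so that $|\alpha|^2=2$. Let $\fk$ be spanned by $\ft$ and the root planes $\g_\gamma$ with $\langle\gamma,v\rangle$ even. Then $\fk=\so(2j)\oplus\fk'$ with $j\ge3$, and the centralizer of $v$ is $\R v\oplus\so(2j-2)\oplus\fk'$:
$$\begin{array}{c|cccccc}
\g&\so(2n)&\su(n+4)&\so(n+8)&\fe_6&\fe_7&\fe_8\\ \hline
2j&2n&6&8&10&12&16\\
\fk'&0&\fu(n)&\so(n)&\R&\su(2)&0
\end{array}$$
By Case 2, every pair of roots arising in (ii) is long and orthogonal, so its difference is $\pm v$. Hence $\h\subset\fk$. By (i) and (ii), $\h$ properly contains $\so(2j-2)\oplus\fk'$, and it has the same rank. So $\h=\so(2j-1)\oplus\fk'$. For $\so(n+8)$, the first summand is $\spin(7)$.

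For $\su(n+4)$ with $n\ge4$ we can reduce to $A_3A_3$. For $\so(n+8)$ with $n\ge3$, $\fe_7$ and $\fe_8$ we can reduce to $A_1B_3$ or $A_1D_4$. In each case this can be done with $\alpha$ and $\beta$ in different components, and Case 1 excludes the result. The remaining pairs are in (2), (4) or (5).
\end{proof}

\section{Two exceptional spaces}

\begin{lemma}\label{five}
The spaces in (5) of Theorem \ref{main} admit invariant metrics with $K\ge0$ and (FP).
\end{lemma}

\begin{proof}
Reducing the $\fe_6$ pair to a subsystem $D_5$ in which $v=e_1+e_2+e_3+e_4$ exhibits the $\so(10)$ pair as a fixed point set. So it suffices to treat $\fe_6$. We perturb a Cheeger deformation, using a quadratic nondegeneracy argument of the kind found in \cite{PW}.

\medskip
(1) The algebraic structure. Write $\g=\fk+\p$ and $\fk=\so(10)\oplus\R=\h+\n$. Here $\n=\R^9\wedge e_{10}$, and $\p=\mathbb C^{16}$ is a half-spin module with complex structure $J$. The symmetric pair $(\g,\fk)$ has rank two. Call $x\in\p$ regular if its centralizer in $\p$ is two dimensional, and singular otherwise.

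The space $\n$ contains no abelian plane, and its nonzero elements act invertibly on $\p$, by Clifford multiplication. It follows that for independent $p,q\in\m$,
\begin{equation}\label{zeros}
[\hat p,\hat q]=0\quad\Longrightarrow\quad p,q\mbox{ span a maximal abelian subspace of }\p .
\end{equation}
Indeed, their span has a basis $x,x'+w$ with $x,x'\in\p$ and $w\in\n$. Then $[x,w]=0$, so $w=0$.

Let $L=\mathrm{SU}(3)\subset\mathrm{Spin}(6)\subset\mathrm{Spin}(9)$. Then $\g^L=\su(3)\oplus\su(3)$, $\fk^L=\so(4)\oplus\R^2=\fu(2)\oplus\fu(2)$ and $\p^L=\p_1+\p_2$. The spaces $\p_i=\mathbb C^2$ are the two half-spin modules of $\so(4)$. They lie in different eigenspaces of the Clifford volume element of $\R^6$. The complement $\n''=\R^6\wedge e_{10}$ of $\n^L$ in $\n$ interchanges these eigenspaces.

Every element of $\p=\R^{16}\oplus\R^{16}$ is $\Ad(H)$-conjugate into $\p^L$. To see this, recall that $\mathrm{Spin}(9)$ is transitive on $S^{15}$. The isotropy group $\mathrm{Spin}(7)$ splits $\R^{16}$ as $\R+\R^7+\R^8$, and is transitive on $S^6\times S^7$ with isotropy group conjugate to $L$. If $x\in\p^L$ is regular, its centralizer in $\p$ is an $L$-invariant plane. So it lies in $\p^L$, and is spanned by unit vectors $x_1\in\p_1$ and $x_2\in\p_2$.

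\medskip
(2) The metric. Regular and singular elements of $\p$ lie on $\Ad(G)$-orbits of different dimensions. So there is a smooth $\Ad(G)$-invariant function $\chi$ of degree zero on $\g\setminus0$ which equals $1$ near some regular element, and whose support contains no singular element. For $p=w+x\in\n+\p$ put
$$c(p)=\langle w,[x,Jx]\rangle,\qquad E_\epsilon(p)=\tfrac12|\hat p|^2+\epsilon\,\chi(p)\,c(p)/|p| .$$
For small $\epsilon>0$ this defines an invariant metric. Let $\kappa_\epsilon$ be its curvature function.

In $\su(3)$, for $w\in\su(2)$ and $x$ in the complement of $\fu(2)$, we have $\mathrm{tr}(w+x)^3=3\,\mathrm{tr}(wx^2)$. This is a fixed nonzero multiple of $\langle w,[x,Jx]\rangle$. Hence $c|_{\m^L}$ is the restriction of an invariant cubic polynomial on $\g^L$. Lemma \ref{estimate}, applied to the fixed point set of $L$, shows that for small $\epsilon$
\begin{equation}\label{fixed}
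\kappa_\epsilon(p,q)\ge0\ \mbox{ for }p,q\in\m^L,\mbox{ with equality only if }[\hat p,\hat q]=0 .
\end{equation}

\medskip
(3) We claim that for small $\epsilon$, statement (\ref{fixed}) holds on all of $\m$. It suffices to consider orthonormal $p,q$. Outside the support of $\chi$ the statement follows from Lemma \ref{estimate}. Suppose that it fails for $(p_j,q_j)$, with $\epsilon_j\to0$. After conjugation we may assume that $(p_j)_\p\in\p^L$ and $(p_j,q_j)\to(p,q)$. Then $\kappa_0(p,q)=0$. By (\ref{zeros}) and the choice of $\chi$, the vector $p\in\p^L$ is regular, and $\mathrm{span}\{p,q\}=\mathrm{span}\{x_1,x_2\}$.

Let $\m''$ be the orthogonal complement of $\m^L$ in $\m$. We show that the Hessian of $\kappa_0$ at $(p,q)$ is positive definite on $\n''\times\m''$. By (\ref{ineq}), $\kappa_0\ge\frac14|[\cdot,\cdot]|^2$, and both sides vanish at $(p,q)$. So a null vector $(w,\tilde w+\tilde x)$, with $w,\tilde w\in\n''$ and $\tilde x\in\p\cap\m''$, satisfies
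$$[p,\tilde x]=0,\qquad[w,q]-[\tilde w,p]=0 .$$
The first equation gives $\tilde x\in\p^L$, so $\tilde x=0$. The second reads $[w_1,x_1]+[w_2,x_2]=0$, where $(w_1,w_2)$ is an invertible linear transform of $(w,\tilde w)$. The two terms lie in different eigenspaces of the volume element. So both vanish, and $w=\tilde w=0$.

Decompose $p_j=p_j'+p_j''$ and $q_j=q_j'+q_j''$ along $\m^L+\m''$. Note that $p_j''\in\n''$. By $L$-invariance, the derivative of $\kappa_{\epsilon_j}$ at $(p_j',q_j')$ vanishes on $\m''\times\m''$. Taylor's formula gives a constant $b>0$ such that for large $j$
$$0\ge\kappa_{\epsilon_j}(p_j,q_j)\ge\kappa_{\epsilon_j}(p_j',q_j')+b\,(|p_j''|^2+|q_j''|^2).$$
By (\ref{fixed}), this forces $p_j,q_j\in\m^L$, where the statement does not fail. This proves the claim, and in particular $K\ge0$.

\medskip
(4) The (FP) Condition. Suppose that $\bP$ is flat. By the claim and (\ref{zeros}), its dual curve lies in $\p$ and satisfies $[p,p']=0$. For a unit vector $x\in\p$ we have
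$$\ell(x)=x+\epsilon\,\chi(x)\,[x,Jx]_\n .$$
So the dual curve is the unit circle of the plane $\bP_\p$, and this plane is maximal abelian. All such planes are $\Ad(K)$-conjugate, so $\chi=1$ on an arc of the circle. After conjugation by $H$, we have $\bP_\p=\mathrm{span}\{x_1,x_2\}$. Put $n_i=[x_i,Jx_i]_\n$. These vectors are nonzero, because $\n^L$ projects onto each $\su(2)$ factor of $\so(4)$. Then $\bP$ contains
$$\cos t\,x_1+\sin t\,x_2+\epsilon\cos^2t\,n_1+\epsilon\sin^2t\,n_2$$
for all $t$ in an interval. The four coefficient functions are linearly independent. Hence $\bP$ contains the independent vectors $x_1,x_2,n_1$, which is impossible.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{normal}}

\noindent\textbf{Proof of Theorem \ref{main}.}
Clearly (a) implies (b). Lemmas \ref{obstruction}, \ref{regular} and \ref{nonregular} show that (b) implies (c), since a subalgebra of corank zero is regular.

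Assume (c). For the pairs in (1) we apply Theorem \ref{exist}. A plane in $\m$ commuting with $\fc$ lies in $\g'\cap\m$. This space contains no abelian plane unless $(\g',\h)$ belongs to one of the three flag manifolds, since the other Wallach pairs have positively curved normal metrics \cite{Be}. For a flag manifold, choose $\h\subset\fk\subset\g'$ corresponding to its fibration by spheres over a projective plane. The fiber and the base have rank one, and nonzero vertical and horizontal vectors do not commute \cite{Wa}. So no plane in $\g'\cap\m$ satisfies $[\bP,\bP]=[\bP_\fk,\bP_\fk]=0$.

The spaces in (2) have positively curved normal Riemannian metrics \cite{Be}. The pairs in (3) and (4) are covered by Lemmas \ref{generic}, \ref{three} and \ref{four}, and those in (5) by Lemma \ref{five}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{normal}.}
The condition in (1) is necessary by \cite{XD2}, and sufficient by Lemma \ref{generic} with $\fk=\h$.

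Let $G/H$ be odd dimensional and satisfy this condition. The corank is one, for otherwise $\ft$ would be flat splitting. Suppose that $\h$ is regular, with $\ft_\m=\R v$ and $[v,\h]=0$. If there were a root $\alpha\perp v$ with $0\ne x\in\g_\alpha\subset\m$, then $\ft\cap\alpha^\perp+\R x$ would be flat splitting. So the centralizer of $v$ is $\h+\R v$, and $G/H$ is a Boothby--Wang bundle.

If $\h$ is not regular, Theorem \ref{main} leaves four pairs to be excluded. By reduction it suffices to treat those of $\su(6)$ and $\so(10)$. In the first, let $L=\mathrm{SU}(2)\subset H$ act on $\mathbb C^6$ by three copies of $\mathbb C^2$. Then $\g^L=\su(3)$, and $\h^L$ is a Cartan subalgebra, which we take to be diagonal. The circulant matrices in $\su(3)$ form a Cartan subalgebra orthogonal to it, which is flat splitting. In the second pair, the span of $e_1\wedge e_9$ and $e_2\wedge e_{10}$ lies in $\m$ and is the center of its centralizer, so it is flat splitting.

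Conversely, the listed non-regular spaces admit normal metrics with (FP), by \cite{Be} and Lemma \ref{three}. For a Boothby--Wang bundle, let $S^1$ act by the principal action, and consider the presentation by $G\times S^1$. Every intersection $\s$ of Cartan subalgebras contains the Lie algebra of $S^1$. If $\s$ splits, it also contains the projection of this line to the new complement $\m$. That projection is spanned by a vector $(v,c)$, whose centralizer in $\m$ is the line it spans. So $\dim\s\cap\m=1$, and (1) applies. \qed

\end{document}
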